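# Sharp Thurston norm inequalities for epimorphisms of 3-manifold groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedl and Lück conjectured, and Sánchez-Peralta proved, that a $\pi_1$-surjective rational homology equivalence $f\colon M\to N$ of admissible 3-manifolds satisfies $x_M(f^*\phi)\ge x_N(\phi)$. We strengthen this inequality in two ways. First, the gap between the Thurston norm and the Alexander norm is itself monotone. Second, a hyperbolic JSJ piece of $N$ counts $|d|$ times if $f$ has degree $d\neq0$ over it, and twice if $d=0$. These multiplicities are optimal. For an epimorphism of knot groups it follows that $2g-\deg\Delta$ is monotone, and that $g(K)\ge 2g(K')$ whenever the longitude is killed.

## 1. Introduction

A 3-manifold is *admissible* if it is compact, connected, orientable and irreducible, has empty or toroidal boundary, and has infinite fundamental group. We write $x_M$ for the Thurston norm and $\Delta_M$ for the multivariable Alexander polynomial.

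### Previous results

Let $f\colon M\to N$ be a $\pi_1$-surjective map of admissible 3-manifolds that induces an isomorphism on rational homology. The main theorem of Friedl and Lück [FL, Theorem 7.4] states that
$$x_M(f^*\phi)\ge x_N(\phi)\qquad\text{for all }\phi\in H^1(N;\mathbb R),\tag{1}$$
provided $\pi_1N$ is residually locally indicable elementary amenable. Sánchez-Peralta [SP, Theorem 1.2] removed this proviso. He thereby solved Simon's problem: an epimorphism from the group of a knot $K$ to the group of $K'$ forces $g(K)\ge g(K')$.

Stronger inequalities were known in special cases. Gabai's work [Ga, Corollary 6.18] gives $x_M(f^*\phi)\ge|\deg f|\,x_N(\phi)$ for boundary-preserving maps. Boileau, Kitano and Nozaki [BKN, Corollary 1.8] proved $g(K)\ge2g(K')$ when $K$ is an even symmetric union with partial knot $K'$. In that case there is an epimorphism that kills the longitude.

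### New results

Throughout, $M$ and $N$ are oriented and admissible, $N\ne S^1\times D^2$, and $b_1(N)\ge1$. In the excluded cases $x_N=0$. Put $G=\pi_1N$ and $H=H_1(N;\mathbb Z)/\mathrm{torsion}$. For $0\neq P\in\mathbb QH$, let $\|\phi\|_P$ be the maximum minus the minimum of $\phi$ on the support of $P$. Thus $\|\cdot\|_{\Delta_N}$ is McMullen's Alexander norm [Mc]. The symbol $\doteq$ means equality up to a unit.

The first theorem has the same hypotheses as (1).

**Theorem 1.** *Let $f\colon M\to N$ be a $\pi_1$-surjective rational homology equivalence, and let $\Delta_f$ be the order of $H_2(N,M;\mathbb QH)$. Then $\Delta_f\ne0$, $\Delta_M\doteq\Delta_N\Delta_f$, and*
$$x_M(f^*\phi)\ \ge\ x_N(\phi)+\|\phi\|_{\Delta_f}\qquad\text{for all }\phi\in H^1(N;\mathbb R).$$
*In particular, if $\Delta_N\neq0$, then*
$$x_M(f^*\phi)-\|f^*\phi\|_{\Delta_M}\ \ge\ x_N(\phi)-\|\phi\|_{\Delta_N}.$$

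The second theorem uses local degrees of a map that need not preserve boundaries. Remove from $N$ open product neighbourhoods of the JSJ tori and of $\partial N$. Call the remaining components $N_v$ *pieces*, and call the closures of the removed neighbourhoods *collars*. Put $x_v(\phi)=x_{N_v}(\phi|_{N_v})$, so that $x_N=\sum_vx_v$.

Given $f\colon M\to N$, let $\mathcal C$ be the set of boundary tori of $M$ on which $f$ is not $\pi_1$-injective. For $T\in\mathcal C$ the image of $\pi_1T$ is cyclic, because $G$ is torsion-free. Let $c_T$ generate it. Fill each $T\in\mathcal C$ along a slope killed by $f$. Since $N$ is aspherical, $f$ extends to a map $\hat f\colon\hat M\to N$ of the filled manifold.

By the enclosing property of the characteristic submanifold [JS], we can homotope $\hat f$ so that each component of $\partial\hat M$ maps into the interior of a collar or of a Seifert piece. Fix any such map. Call a piece *clean* if it misses $\hat f(\partial\hat M)$. Every hyperbolic piece is clean. Over a clean piece $N_v$ the map $\hat f$ has a degree $d_v$. Define
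$$m(d)=\begin{cases}|d|,&d\ne0,\\2,&d=0,\end{cases}\qquad\qquad m_v=\begin{cases}m(d_v),&N_v\text{ clean},\\1,&\text{otherwise.}\end{cases}$$

**Theorem 2.** *Let $f\colon M\to N$ be $\pi_1$-surjective, and assume:*

$(*)$ *the first $L^2$-Betti number of the induced $G$-cover of $M$ vanishes.*

*Then for all $\phi\in H^1(N;\mathbb R)$,*
$$x_M(f^*\phi)\ \ge\ \sum_vm_v\,x_v(\phi)+\sum_{T\in\mathcal C}|\phi(c_T)|.$$
*Condition $(*)$ holds if $f$ is a rational homology equivalence, if $b_1(M)=1$, or if $H_1(M;\mathbb QH)$ is a torsion module.*

The method of [FL] gives (1) under $(*)$. What is new in Theorem 2 is the right-hand side, in which every $m_v\ge1$. For example, equality in (1) forces degree $\pm1$ over every hyperbolic piece with $x_v(\phi)>0$. If $f(\partial M)\subset\partial N$, we can take all pieces to be clean with $d_v=\deg f$. So under $(*)$ a degree zero epimorphism satisfies $x_M(f^*\phi)\ge2x_N(\phi)$.

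Some hypothesis such as $(*)$ is needed even for (1), by Liu's example [FL, Remark 0.6]. The multiplicities $m(d)$ are optimal for every target.

**Theorem 3.** *Given $N$, a primitive $\phi\in H^1(N;\mathbb Z)$ and arbitrary integers $d_v$, there is a map $f\colon M\to N$ satisfying the hypotheses of Theorem 2 such that every $N_v$ is clean of degree $d_v$ and*
$$x_M(f^*\phi)=\sum_vm(d_v)\,x_v(\phi).$$

For a knot $K\subset S^3$ with exterior $X_K$, put $\operatorname{def}(K)=2g(K)-\deg\Delta_K\ge0$.

**Theorem 4.** *Let $\theta\colon\pi_1X_K\to\pi_1X_{K'}$ be an epimorphism, with $K'$ nontrivial.*

1. $\operatorname{def}(K)\ge\operatorname{def}(K')$.
2. *If $g(K)=g(K')$, then $K$ and $K'$ have the same Alexander polynomial.*
3. *If $\theta$ kills the longitude, then $g(K)\ge2g(K')$ and $\operatorname{def}(K)\ge2\operatorname{def}(K')$.*
4. *If $K'$ is hyperbolic and $g(K)<2g(K')$, then $\theta$ is induced by a boundary-preserving map of degree $\pm1$. In particular, the simplicial volume of $X_K$ is at least that of $X_{K'}$.*

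Parts 1 and 3 are sharp for every $K'$. Take $K=K'\#J$ with $J$ fibred, and $K=K'\#(-K')$, respectively.

By part 1, the property $\deg\Delta=2g$ passes to the target of any epimorphism. Alternating knots have this property by the Crowell–Murasugi theorem. Hence **no alternating knot group surjects onto the group of a nontrivial knot with trivial Alexander polynomial.** This answers the second half of Question 1 of Boileau, Boyer, Rolfsen and Wang [BBRW], who asked it for degree one maps.

## 2. Tools

The inequalities in Theorems 1 and 2 are continuous and homogeneous in $\phi$. We may therefore fix an epimorphism $\phi\colon G\to\mathbb Z$. Put $\Gamma=\ker\phi$ and choose $t\in G$ with $\phi(t)=1$. Since $N$ is not a solid torus, $G$ is not cyclic. For a space $X$ mapping to $N$, let $\bar X$ be the infinite cyclic cover induced by $\phi$.

We use four known results.

**(T1)** [FL, Theorems 3.2 and 3.8]. For each subgroup $L\le G$, the division closure $\mathcal D(L)$ of $\mathbb QL$ in the algebra of affiliated operators is a skew field. Homology with these coefficients computes $L^2$-Betti numbers. Put
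$$\mathcal D=\mathcal D(G),\qquad D=\mathcal D(\Gamma),\qquad R=\bigoplus_{i\in\mathbb Z}Dt^i\subset\mathcal D.$$
Then $R$ is a twisted Laurent polynomial ring and a principal ideal domain, and $\mathcal D$ is its Ore localization.

We have $H_*(X;R)=H_*(\bar X;D)$. If $X$ is a finite complex, $H_i(X;R)$ is finite-dimensional over $D$ exactly when $H_i(X;\mathcal D)=0$. Condition $(*)$ says that $H_1(M;\mathcal D)=0$. Unlabelled dimensions are over $D$.

**(T2)** [FL, Theorem 0.2, Lemma 5.4 and Theorem 5.5]. Let $P\ne S^1\times D^2$ be admissible. All $L^2$-Betti numbers of $\pi_1P$ vanish. For an epimorphism $\psi\colon\pi_1P\to\mathbb Z$, the first $L^2$-Betti number of $\ker\psi$ equals $x_P(\psi)$, and the others vanish.

If such a $P$ maps $\pi_1$-injectively to $N$, applying this to each component of $\bar P$ gives
$$H_*(P;\mathcal D)=0,\qquad\dim H_1(\bar P;D)=x_P(\phi|_P),\qquad H_i(\bar P;D)=0\quad(i\ne1).\tag{2}$$
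In particular, the covers of collars and of incompressible tori are $D$-acyclic. By Mayer–Vietoris,
$$H_1(\bar N;D)=\bigoplus_vH_1(\bar N_v;D).\tag{3}$$
The same argument recovers the familiar additivity of the Thurston norm under cutting along incompressible tori.

**(T3)** [SP, Theorem 1.5 and Sections 2.2 and 3]. The group $G$ is a Lewin group. In particular, for every matrix $A$ over $\mathbb QG$ and every ring homomorphism from $\mathbb QG$ to a skew field $E$,
$$\operatorname{rank}_{\mathcal D}A\ge\operatorname{rank}_EA.$$

**(T4)** [Ga, Corollary 6.18]. Let $P$ be a compact oriented 3-manifold and $F$ a compact oriented surface without sphere or disc components. If a map $(F,\partial F)\to(P,\partial P)$ represents the Poincaré dual of $\psi\in H^1(P;\mathbb Z)$, then $-\chi(F)\ge x_P(\psi)$.

We also use that $\gamma-1$ is invertible in $\mathcal D$ for $1\ne\gamma\in G$. So a connected space whose fundamental group has nontrivial image in $G$ has $H_0=H^0=0$ with coefficients in $\mathcal D$, and a circle with nontrivial image is acyclic. The same holds for $\Gamma$ and $D$. If a compact oriented surface $F$ maps to $\bar N$ and each component has nontrivial image in $\Gamma$, duality gives $H_2(F;D)=0$. Hence
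$$\dim H_1(F;D)=-\chi(F).\tag{4}$$

**Lemma 5.** *Let $f\colon M\to N$ be $\pi_1$-surjective and satisfy $(*)$. There is a properly embedded oriented surface $S$ dual to $f^*\phi$ with the following properties.*

1. *$-\chi(S)=x_M(f^*\phi)$, and $S$ meets each boundary torus in coherently oriented essential curves.*
2. *Each component of $S$ has nontrivial image in $G$.*
3. *When $S$ is lifted to $\bar M$ as a level surface, $H_1(S;D)\to H_1(\bar M;D)$ is onto.*

*In particular, $\dim H_1(M;R)\le x_M(f^*\phi)$.*

The last assertion is contained in [FL]. The proof of part 3 follows Milnor's argument for infinite cyclic covers [Mi].

*Proof.* Since $G$ is not cyclic, $M$ is not a solid torus, so $\partial M$ is incompressible. Start with a norm-minimizing surface. Cap off inessential boundary curves, and join adjacent oppositely oriented boundary curves by annuli. Then discard all separating components, which are null-homologous. These operations do not increase the complexity, and they leave no spheres or discs. This proves part 1.

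Suppose a component $S_0$ has trivial image in $G$. Let $M'$ be the connected manifold obtained by cutting along $S_0$. In the exact sequence
$$0=H_1(M;\mathcal D)\to H_0(S_0;\mathcal D)\to H_0(M';\mathcal D),$$
the middle term is nonzero. So the last term is nonzero, and $M'$ has trivial image in $G$. Then $G$ is cyclic, a contradiction. This proves part 2.

Write $S$ as a regular level set of a map $M\to S^1$ inducing $f^*\phi$. Lift this map to $p\colon\bar M\to\mathbb R$ and identify $S$ with $p^{-1}(0)$. The space $V=H_1(\bar M;D)$ is finite-dimensional, so it is carried by a compact subset of $\bar M$. Deck translations act on $V$ by semilinear bijections, so every translate of this subset also carries $V$. Hence both $p^{-1}(-\infty,0]$ and $p^{-1}[0,\infty)$ carry $V$. By Mayer–Vietoris, so does their intersection $S$. This proves part 3, and the last assertion follows from (4). ∎

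## 3. Proof of Theorem 1

We represent the relative chain complex of $f$ by one square matrix. We then compare the degrees of its commutative and noncommutative determinants.

**Lemma 6.** *Let $Z$ be a bounded complex of finitely generated free left $\mathbb QG$-modules, with Euler characteristic zero. Suppose $H_i(B\otimes_{\mathbb QG}Z)=0$ for all right modules $B$ and all $i\notin\{2,3\}$. Then $Z$ is chain homotopy equivalent to a complex*
$$\mathbb QG^n\xrightarrow{\ A\ }\mathbb QG^n$$
*in degrees $3$ and $2$.*

*Proof.* If the lowest nonzero term has degree less than $2$, the differential into it is onto and splits. If the highest nonzero term has degree greater than $3$, the differential out of it remains injective after tensoring with any $B$. Its cokernel is then flat and finitely presented, hence projective, so this differential also splits.

Cancelling contractible summands repeatedly leaves a complex $P_3\to P_2$ of finitely generated projective modules. The Euler characteristic condition gives $[P_3]=[P_2]$ in $K_0(\mathbb QG)$. Adding the identity map of a suitable projective module makes both terms free of the same rank. ∎

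The next lemma is a form of Harvey's monotonicity principle [Ha]; see also [FK, Section 4]. We derive it from (T3). Matrices act on the right of row vectors.

**Lemma 7.** *Let $A$ be an $n\times n$ matrix over $\mathbb QG$ whose image over $\mathbb QH$ has determinant $P\ne0$. Then $A$ is injective on $R^n$, and*
$$\|\phi\|_P\ \le\ \dim(R^n/R^nA)\ <\ \infty.$$

*Proof.* By (T3), $A$ is invertible over $\mathcal D$. This gives injectivity and finite dimension. After multiplying by a power of $t$, write $A=\sum_{i=0}^kA_it^i$ with each $A_i$ over $\mathbb Q\Gamma$.

For $0\ne p\in R$, let $\operatorname{lo}(p)$ and $\operatorname{hi}(p)$ be its lowest and highest exponents. These extend to homomorphisms $\mathcal D^\times\to\mathbb Z$. Through the Dieudonné determinant they are defined on invertible matrices over $\mathcal D$, and they are unchanged by elementary row and column operations.

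Fix a large integer $\ell$. Let $c_-$ and $c_+$ be the dimensions of the cokernels of
$$A\ \text{ on }\ \big(D[t]/(t^\ell)\big)^n\qquad\text{and}\qquad At^{-k}\ \text{ on }\ \big(D[t^{-1}]/(t^{-\ell})\big)^n,$$
respectively. Diagonalize $A$ by elementary operations over the Euclidean ring $D[t]$. Reading off the diagonal entries gives
$$\dim(R^n/R^nA)=\operatorname{hi}(A)-\operatorname{lo}(A),\qquad c_-=\operatorname{lo}(A).$$
Diagonalizing $At^{-k}$ over $D[t^{-1}]$ gives $c_+=nk-\operatorname{hi}(A)$. Thus
$$\dim(R^n/R^nA)=nk-c_--c_+.$$

Let $E$ be the fraction field of the rational group ring of $\ker(\phi\colon H\to\mathbb Z)$. The same calculation with $E$ in place of $D$ gives
$$\|\phi\|_P=nk-c'_--c'_+,$$
where $c'_\pm$ are the corresponding dimensions over $E$.

In the bases given by the powers of $t$, the two truncated maps are $n\ell\times n\ell$ matrices over $\mathbb Q\Gamma$. Indeed, their nonzero blocks are conjugates of the $A_i$ by powers of $t$. These matrices have coranks $c_\pm$ over $D$ and $c'_\pm$ over $E$. Rank is unchanged by extending a skew field, so (T3), applied to the map from $\mathbb QG$ to the fraction field of $\mathbb QH$, gives $c_\pm\le c'_\pm$. ∎

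*Proof of Theorem 1.* Replace $N$ by the mapping cylinder of $f$ and let $Z=C_*(N,M;\mathbb QG)$. Its Euler characteristic is $\chi(N)-\chi(M)=0$.

Let $B$ be any right $\mathbb QG$-module. Surjectivity on $\pi_1$ gives $H_i(N,M;B)=0$ for $i\le1$, and these groups vanish for $i\ge5$ by dimension. Moreover,
$$H_4(N,M;B)=\ker\big(H_3(M;B)\to H_3(N;B)\big).$$
This is zero if $\partial M\ne\emptyset$. If $M$ is closed, the homological hypothesis implies that $N$ is closed and $\deg f\ne0$. Poincaré duality then identifies the map with multiplication by $\deg f$ on the rational vector space $B^G$, so the kernel is again zero.

Lemma 6 now provides a square matrix $A$. Its determinant over $\mathbb QH$ is $\Delta_f$, up to a unit. Since $H_*(N,M;\mathbb Q)=0$, this determinant has nonzero augmentation. So $\Delta_f\ne0$.

By (2), $H_2(N;R)=0$, and we have an exact sequence
$$0\to R^n/R^nA\to H_1(M;R)\to H_1(N;R)\to0.$$
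Lemma 7 shows that $H_1(M;R)$ is finite-dimensional, so $(*)$ holds. Lemmas 5 and 7 and equation (2) give
$$x_M(f^*\phi)\ \ge\ \dim H_1(M;R)\ =\ x_N(\phi)+\dim(R^n/R^nA)\ \ge\ x_N(\phi)+\|\phi\|_{\Delta_f}.$$

It remains to factor $\Delta_M$. The map $f$ identifies $H_1(M;\mathbb Z)/\mathrm{torsion}$ with $H$. If $\Delta_N=0$, then $\Delta_M=0$, since $H_1(M;\mathbb QH)$ surjects onto $H_1(N;\mathbb QH)$.

If $\Delta_N\ne0$, all homology modules of $N$, $(N,M)$ and $M$ over $\mathbb QH$ are torsion. Put
$$\tau_X=\prod_i\big(\operatorname{ord}H_i(X;\mathbb QH)\big)^{(-1)^{i+1}}.$$
Multiplicativity of orders gives $\tau_M\doteq\tau_N\Delta_f$. By the Milnor–Turaev formula [Tu, Section 1.1], the quotient $\Delta_X/\tau_X$ is $1$ if $b_1(X)\ge2$. If $b_1(X)=1$, it is $t-1$ when $\partial X\neq\emptyset$ and $(t-1)^2$ when $X$ is closed. This factor is the same for $M$ and $N$, so $\Delta_M\doteq\Delta_N\Delta_f$.

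The last statement of the theorem follows from $\|\cdot\|_{PQ}=\|\cdot\|_P+\|\cdot\|_Q$. ∎

## 4. Proof of Theorem 2

### The sufficient conditions for $(*)$

Rational homology equivalences were treated in Section 3. By (T3), every finite free $\mathbb QG$-complex $C$ satisfies
$$\dim_{\mathcal D}H_i(\mathcal D\otimes C)\le\dim_EH_i(E\otimes C)$$
for every homomorphism from $\mathbb QG$ to a skew field $E$. If $H_1(M;\mathbb QH)$ is torsion, take $E$ to be the fraction field of $\mathbb QH$.

If $b_1(M)=1$, choose an embedded loop $\gamma$ generating $H_1(M;\mathbb Q)$. Then $H_1(M,\gamma;\mathbb Q)=0$, so $H_1(M,\gamma;\mathcal D)=0$. The loop is nontrivial in $G$, hence $\mathcal D$-acyclic, and $(*)$ follows.

### A duality lemma

Call a map of a compact oriented surface $F$ to $\bar N$ *nondegenerate* if every component of $F$ and of $\partial F$ has nontrivial image in $\Gamma$. Such a surface satisfies (4), has $D$-acyclic boundary, and has no sphere or disc components.

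**Lemma 8.** *Let $q\colon(F,\partial F)\to(\bar N_v,\partial\bar N_v)$ be nondegenerate, and suppose $q_*[F]=0$ in $H_2(\bar N_v,\partial\bar N_v;\mathbb Z)$. If $r$ is the rank of $q_*\colon H_1(F;D)\to H_1(\bar N_v;D)$, then $-\chi(F)\ge2r$.*

*Proof.* Both $\partial F$ and $\partial\bar N_v$ are $D$-acyclic, so the map on relative first homology also has rank $r$. So does its dual
$$q^*\colon H^1(\bar N_v,\partial\bar N_v;D)\to H^1(F,\partial F;D).$$
The skew field $D$ is closed under taking adjoints, which extends the involution $\gamma\mapsto\gamma^{-1}$. Poincaré duality gives a bijection
$$\cap[F]\colon H^1(F,\partial F;D)\to H_1(F;D)$$
that is semilinear for this involution. It therefore preserves dimensions of subspaces. For every class $\alpha$,
$$q_*(q^*\alpha\cap[F])=\alpha\cap q_*[F]=0.$$
Hence $\dim\ker q_*\ge r$, and (4) gives $-\chi(F)=r+\dim\ker q_*\ge2r$. ∎

### Step 1: capping off

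Take $S$ from Lemma 5. On a torus $T\in\mathcal C$, the class $f^*\phi$ has divisibility $|\phi(c_T)|$. Thus $\partial S\cap T$ consists of $|\phi(c_T)|$ curves of the filling slope. Capping them with meridian discs gives a surface $\hat S\subset\hat M$ dual to $\hat f^*\phi$, with
$$-\chi(\hat S)=x_M(f^*\phi)-\sum_{T\in\mathcal C}|\phi(c_T)|.$$
Abbreviate $x_v(\phi)$ to $x_v$. We must prove that $-\chi(\hat S)\ge\sum_vm_vx_v$.

Lift $\hat S$ as a level surface to the infinite cyclic cover of $\hat M$, and let $q\colon\hat S\to\bar N$ be the resulting map. It is nondegenerate, by Lemma 5(2) and because $\hat f$ is $\pi_1$-injective on each component of $\partial\hat M$.

The map $\bar M\to\bar N$ is $\pi_1$-surjective, hence surjective on first homology with coefficients in $D$. By Lemma 5(3), the map $q_*\colon H_1(\hat S;D)\to H_1(\bar N;D)$ is onto.

### Step 2: cutting the surface into pieces

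Let $\mathcal T=\bigcup_v\partial N_v$, and make $q$ transverse to $\bar{\mathcal T}$. The preimage consists of circles in the interior of $\hat S$. Suppose $k$ of them are null-homotopic in $\bar N$. By incompressibility they are null-homotopic in $\bar{\mathcal T}$. Surger along these $k$ circles, mapping the new discs by these null-homotopies pushed off $\bar{\mathcal T}$. We obtain a map of a surface $\Sigma'$ to $\bar N$, with $\chi(\Sigma')=\chi(\hat S)+2k$.

The surgeries may destroy surjectivity on $H_1$, and we now bound the loss. Their trace $W$ maps to $\bar N$. It satisfies $H_0(W;D)=0$, and $H_1(W;D)\to H_1(\bar N;D)$ is onto. Viewed from the other side, $W$ is obtained from $\Sigma'\times I$ by attaching $k$ one-handles. Let $s$ be the number of components of $\Sigma'$ with trivial image in $\Gamma$. The exact sequence of $(W,\Sigma')$ reads
$$H_1(\Sigma';D)\to H_1(W;D)\to D^k\to D^s\to0.$$
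So the cokernel of $H_1(\Sigma';D)\to H_1(\bar N;D)$ has dimension at most $k-s$.

The $s$ components with trivial image are closed. Their maps to $\bar N$ are null-homotopic, since $\bar N$ is aspherical. Discard them and call the remaining surface $\Sigma$. The cokernel is unchanged, and
$$-\chi(\hat S)\ge-\chi(\Sigma)+2(k-s).$$

Cut $\Sigma$ along the remaining circles. Let $\Sigma_v$ be the part mapping to $\bar N_v$, and let $\Sigma_c$ be the part mapping to the covers of the collars. All these surfaces are nondegenerate. The cutting circles are $D$-acyclic, so
$$H_1(\Sigma;D)=H_1(\Sigma_c;D)\oplus\bigoplus_vH_1(\Sigma_v;D).$$
Under (3), the map to $H_1(\bar N;D)$ is zero on the first summand and sends $H_1(\Sigma_v;D)$ into $H_1(\bar N_v;D)$. Let $r_v\le x_v$ be its rank on $H_1(\Sigma_v;D)$. Then $\sum_v(x_v-r_v)\le k-s$. Since $\chi(\Sigma_c)\le0$, we conclude that
$$-\chi(\hat S)\ \ge\ \sum_v\Big(-\chi(\Sigma_v)+2(x_v-r_v)\Big).\tag{5}$$

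### Step 3: each summand is at least $m_vx_v$

By (4) we always have $-\chi(\Sigma_v)\ge r_v$. So the summand for $v$ is at least $2x_v-r_v\ge x_v$. This settles the pieces that are not clean.

Suppose $N_v$ is clean. Then $\partial\Sigma_v$ maps to $\partial\bar N_v$. Let $O$ be the closure of $N\setminus N_v$. The map $\hat f$ sends $(\hat M,\partial\hat M)$ to $(N,O)$, and
$$\hat f_*[\hat M]=d_v[N_v]\quad\text{in }H_3(N,O;\mathbb Z)=H_3(N_v,\partial N_v;\mathbb Z).$$

For a pair $(X,Y)$ over $N$, the exact sequence of integral chain complexes
$$0\to C_*(\bar X,\bar Y)\xrightarrow{\,t-1\,}C_*(\bar X,\bar Y)\to C_*(X,Y)\to0$$
has a natural connecting map $\delta\colon H_3(X,Y)\to H_2(\bar X,\bar Y)$. It sends the fundamental class of a 3-manifold to the class of a lifted level surface, as one sees by taking the boundary of a fundamental domain. Neither the surgeries nor the discarded components change the class of the surface in $H_2(\bar N,\bar O)$. By naturality and excision,
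$$[\Sigma_v]=d_v\,\delta[N_v]\quad\text{in }H_2(\bar N_v,\partial\bar N_v;\mathbb Z).\tag{6}$$

If $d_v\ne0$, project (6) to $N_v$. There $\Sigma_v$ represents the Poincaré dual of $d_v\phi|_{N_v}$. By (T4), $-\chi(\Sigma_v)\ge|d_v|x_v$, so the summand is at least $|d_v|x_v$.

If $d_v=0$, then (6) and Lemma 8 give $-\chi(\Sigma_v)\ge2r_v$, so the summand is at least $2x_v$.

Summing in (5) proves Theorem 2. ∎

## 5. Proof of Theorem 3

First suppose that $N$ has at least one collar. Write each collar as $U=B_U\times S^1$, where $B_U$ is an annulus and $\phi$ vanishes on the circle factor.

If there is no collar, then $N$ is closed and is its own single piece. Lemma 5, applied to the identity, gives a norm-minimizing surface containing a simple closed curve that is nontrivial in $G$. Push this curve off the surface, and let $U=B_U\times S^1$ be a tubular neighbourhood of it, with $B_U$ a disc. In the construction below, use $N'=N\setminus\operatorname{int}U$ in place of the single piece. It is irreducible, because the curve lies in no ball. It is not a solid torus, because its group surjects onto $G$. Finally $x_{N'}(\phi|_{N'})\le x_N(\phi)$, because it contains the surface.

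In both cases each $U$ is aspherical and $\pi_1$-injective. Its circle factor is nontrivial in $G$ and is killed by $\phi$.

**Construction.** Take $m(d_v)$ copies of each piece, oriented so that their signs add up to $d_v$. The boundary tori of the copies that lie over $\partial U$ have the form $\beta_i\times S^1$, where $\beta_i$ is a copy of a component of $\partial B_U$. Let $P_U$ be a connected planar surface whose boundary consists of the $\beta_i$ and one further circle. Attach $P_U\times S^1$ along the tori $\beta_i\times S^1$, choosing the direction of each identification of circles so that orientations match. Doing this for every $U$ gives $M$.

The surface $P_U$ deformation retracts to the union of the $\beta_i$ and a tree joining them. So the maps $\beta_i\to\partial B_U$ extend to a map $P_U\to B_U$, which we can take to send all other points to the interior. Define $f$ on $P_U\times S^1$ as the product of this map with the identity. On each copy of a piece, let $f$ be the identity.

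**Hypotheses.** The manifold $M$ is connected. It is admissible, since it is glued from irreducible manifolds along incompressible tori.

Choose one copy of each piece. Each $P_U\times S^1\to U$ is a $\pi_1$-surjective map of connected spaces. Hence every loop in $N$ lifts up to homotopy to a loop running through the chosen copies and these products. So $f$ is $\pi_1$-surjective.

A product $X\times S^1$ is $\mathcal D$-acyclic when its circle factor is nontrivial in $G$, by induction over the cells of $X$. The copies of the pieces are $\mathcal D$-acyclic by (2), and $N'$ is $\mathcal D$-acyclic by Mayer–Vietoris for $N=N'\cup U$. Another application of Mayer–Vietoris gives $H_*(M;\mathcal D)=0$, so $(*)$ holds.

Each component of $\partial M$ maps into the interior of some $U$, and any filling solid torus can be mapped there too. If $U$ is a solid torus, the boundary component is filled and $\hat M$ is closed. In all cases every piece is therefore clean of degree $d_v$.

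**The norm.** On $P_U\times S^1$ the class $f^*\phi$ vanishes on the circle factor. It is thus dual to vertical annuli and has norm zero. Additivity along incompressible tori gives $x_M(f^*\phi)\le\sum_vm(d_v)x_v(\phi)$. Theorem 2 gives the reverse inequality. ∎

## 6. Proof of Theorem 4

Realize $\theta$ by a map $f\colon M=X_K\to N=X_{K'}$. It is a homology equivalence. Both knots are nontrivial, so for a generator $\phi$ we have $x_M(f^*\phi)=2g(K)-1$ and $x_N(\phi)=2g(K')-1$.

**Parts 1 and 2.** Theorem 1 gives $\Delta_K\doteq\Delta_{K'}\Delta_f$ and
$$2g(K)-2g(K')\ \ge\ \deg\Delta_f\ =\ \deg\Delta_K-\deg\Delta_{K'}.$$
This is part 1. If the genera agree, $\Delta_f$ is a unit of $\mathbb Q[t^{\pm1}]$. Both Alexander polynomials take the value $\pm1$ at $1$, so they agree up to $\pm t^j$.

**Part 3.** Let $Y$ be the zero-surgery on $K$. Then $f$ extends to a $\pi_1$-surjective map $h\colon Y\to N$. Work with chain complexes over $\mathbb QG$, and consider
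$$u\colon C^{3-*}(N)\xrightarrow{\ h^*\ }C^{3-*}(Y)\xrightarrow{\ \cap[Y]\ }C_*(Y).$$
The composite $h_*u$ is chain homotopic to cap product with $h_*[Y]$. Since $H_3(N;\mathbb Z)=0$, it is null-homotopic. So $h_*$ extends to a chain map $w\colon\operatorname{cone}(u)\to C_*(N)$. Put $Z=\operatorname{cone}(w)$.

We check the hypotheses of Lemma 6. The Euler characteristic of $Z$ is zero. Take homology with coefficients in any module $B$.

* The map $h^*$ is bijective on $H^0$ and injective on $H^1$. So $u$ is bijective on $H_3$ and injective on $H_2$. Hence $\operatorname{cone}(u)$ has no homology in degrees $\ge3$, and $Z$ has none in degrees $\ge4$.
* The map $h_*$ is bijective on $H_0$ and surjective on $H_1$. The same holds for $w$, since $H_0(Y;B)$ surjects onto $H_0$ of $\operatorname{cone}(u)$. Hence $Z$ has no homology in degrees $\le1$.

Thus $Z$ is represented by a square matrix $A$.

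For $\Lambda=\mathbb Q[t^{\pm1}]$ or $\Lambda=R$, let $\chi_\Lambda$ denote the alternating sum of the dimensions of homology with coefficients in $\Lambda$. Dimensions are taken over $\mathbb Q$ or $D$, respectively. They are finite for $M$ and $N$: this is classical in the first case, and follows from Section 3 in the second.

By duality, $C^{3-*}(N)\simeq C_*(N,\partial N)$. The infinite cyclic cover of $\partial N$ is homotopy equivalent to a circle, so $\chi_\Lambda(\partial N)=0$. Up to homotopy, $\bar Y$ is obtained from $\bar M$ by attaching one 2-cell. Hence $Z$ has finite-dimensional homology over $\Lambda$, so $A$ is injective on $\Lambda^n$, and
$$\dim(\Lambda^n/\Lambda^nA)=\chi_\Lambda(Z)=2\chi_\Lambda(N)-\chi_\Lambda(Y)=2\chi_\Lambda(N)-\chi_\Lambda(M)-1.$$

For $\Lambda=\mathbb Q[t^{\pm1}]$, a knot exterior has $\chi_\Lambda=1-\deg\Delta$. So the abelianized determinant of $A$ is nonzero and has degree $\deg\Delta_K-2\deg\Delta_{K'}$.

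For $\Lambda=R$, equation (2) gives $\chi_R(N)=1-2g(K')$, and Lemma 5 gives $-\chi_R(M)\le2g(K)-1$. So $\dim(R^n/R^nA)\le2g(K)-4g(K')$. Lemma 7 now yields
$$0\ \le\ \deg\Delta_K-2\deg\Delta_{K'}\ \le\ 2g(K)-4g(K'),$$
which proves both assertions.

**Part 4.** The kernel of $\theta$ on the peripheral subgroup is contained in the group generated by the longitude. By part 3 the longitude survives, and $G$ is torsion-free, so this kernel is trivial.

Every $\mathbb Z^2$ subgroup of a hyperbolic knot group is peripheral. Hence $f$ is homotopic to a boundary-preserving map, say of degree $d$. Theorem 2 gives
$$2g(K)-1\ge m(d)\,\big(2g(K')-1\big).$$
If $m(d)\ge2$, then $g(K)\ge2g(K')$ by integrality, contrary to hypothesis. So $d=\pm1$. The statement on simplicial volume is its standard monotonicity under maps of degree $\pm1$. ∎

## References

[BBRW] M. Boileau, S. Boyer, D. Rolfsen and S. Wang, *1-domination of knots*, arXiv:1511.07073.

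[BKN] M. Boileau, T. Kitano and Y. Nozaki, *On the genera of symmetric unions of knots*, arXiv:2407.09881.

[FK] F. Funke and D. Kielak, *Alexander and Thurston norms, and the Bieri–Neumann–Strebel invariants for free-by-cyclic groups*, Geom. Topol. 22 (2018); arXiv:1605.09067.

[FL] S. Friedl and W. Lück, *$L^2$-Euler characteristics and the Thurston norm*, Proc. Lond. Math. Soc. 118 (2019), 857–900.

[Ga] D. Gabai, *Foliations and the topology of 3-manifolds*, J. Differential Geom. 18 (1983), 445–503.

[Ha] S. Harvey, *Monotonicity of degrees of generalized Alexander polynomials of groups and 3-manifolds*, Math. Proc. Cambridge Philos. Soc. 140 (2006), 431–450.

[JS] W. Jaco and P. Shalen, *Seifert fibered spaces in 3-manifolds*, Mem. Amer. Math. Soc. 21 (1979), no. 220.

[Mc] C. McMullen, *The Alexander polynomial of a 3-manifold and the Thurston norm on cohomology*, Ann. Sci. École Norm. Sup. 35 (2002), 153–171.

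[Mi] J. Milnor, *Infinite cyclic coverings*, in Conference on the Topology of Manifolds, Prindle, Weber & Schmidt, 1968, 115–133.

[SP] P. Sánchez-Peralta, *Simon's knot genus problem and Lewin 3-manifold groups*, arXiv:2603.26580.

[Tu] V. Turaev, *Reidemeister torsion in knot theory*, Russian Math. Surveys 41 (1986), 119–182.
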